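\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Prob}{Problem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{note}{Note}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Arithmetic of Tilings of Polygons with Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the prime factorization of the number of lozenge tilings of an
arbitrary lattice polygon with arbitrary holes. For a tileable region with
$d$ sides and size $n$, we show that all but $9d^4$ of the invariant factors
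of the Kasteleyn matrix are round: they divide a power of
$\lcm(1,\dots,2n)$ whose exponent depends only on $d$. We also show that the
number of tilings and the Smith normal form can be computed modulo $p^k$ in
time polynomial in $d$, $\log n$, $p$, and $k$. Evaluating the usual
determinants takes time polynomial in $n$.
\end{abstract}
\maketitle

\section{Introduction}

By the method of Kasteleyn \cite{K}, the number of lozenge tilings of a plane
region is a determinant. For a few regions this determinant is a product of
small integers, or, in the usual phrase, is {\it round\/}. The hexagon is the
classical example. Helfgott and Gessel \cite{HG}, answering questions of Propp
\cite{P}, found product formulas for hexagons with a defect at the center.
Formulas of this kind are generally discovered by computing examples and
factoring them, and they are fragile. The hexagon with sides $1,3,6,1,3,6$ has
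$84$ tilings, and removing a suitable corner lozenge leaves $83$. In this paper
we ask what remains of the arithmetic of these formulas when the polygon and
its defects are arbitrary.

We use coordinates in which the triangular lattice is formed by the lines on
which $x$, $y$, or $x-y$ is an integer. A {\it region\/} $R$ is a finite union
of unit triangles. It need not be connected, and it may have holes of any
shape. A {\it corner\/} is a point near which the boundary of $R$ is not a
straight line, and a {\it side\/} is a piece of the boundary between
consecutive corners. Throughout, $R$ has $d$ sides, counting those of the
holes, and lies in the set $0\le x,y\le n$. As the input to an algorithm, $R$
is given by the list of its sides, with coordinates in binary.

Let $Z(R)$ be the number of lozenge tilings of $R$. We assume that $R$ has as
many upward as downward triangles, since otherwise $Z(R)=0$. The
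{\it Kasteleyn matrix\/} $K(R)$ has a row for each upward triangle and a column
for each downward triangle. Its entry is $\pm1$ for adjacent triangles and $0$
otherwise. The signs, which we specify in Section~2, make $\det K(R)=Z(R)$.
Thus $Z(R)$ is the product of the {\it invariant factors\/} of $K(R)$, the
diagonal entries of its Smith normal form, which we list so that each divides
the next. For fixed $d$, the number of invariant factors other than $1$ can
grow linearly with $n$; this already happens for hexagons.

\begin{Prob}\label{P1}
How much of the Smith normal form of $K(R)$ is round when $R$ has no product
formula?
\end{Prob}

\begin{Prob}\label{P2}
A product formula lets us study $Z(R)$ at a small prime by looking at the
digits of the side lengths, as in the theorems of Legendre and Lucas. Can this
be done for every region, in time polynomial in the number of digits?
\end{Prob}

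Our answers are as follows.

\begin{Thm}\label{Thm:round}
If $R$ has a tiling, then every invariant factor of $K(R)$, except possibly the
last $9d^4$, divides
\[\lcm(1,2,\dots,2n)^{81d^8}.\]
\end{Thm}

So for a fixed number of sides, the primes greater than $2n$ are confined to a
bounded number of invariant factors, however large the region is. Each of the
other factors has size $e^{O(n)}$, whereas $Z(R)$ is in general exponential in
$n^2$.

\begin{Thm}\label{Thm:alg}
There are deterministic algorithms that take as input a region $R$, a prime
$p$, and an integer $k\ge1$, and do the following.
\begin{enumerate}
\item In time polynomial in $d$, $\log n$, $p$, and $k$, compute $Z(R)$ modulo
$p^k$, and compute for each $j\le k$ the number of invariant factors of $K(R)$
divisible by $p^j$.
\item Suppose that $R$ has a tiling, and let $p^e$ be the exact power of $p$
dividing the last invariant factor. In time polynomial in $d$, $\log n$, $p$,
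$k$, and $e$, compute the exponent $\nu$ of $p$ in $Z(R)$ and the residue of
$Z(R)/p^\nu$ modulo $p^k$.
\end{enumerate}
\end{Thm}

Here $d$ is part of the input, so the first algorithm is polynomial in the
length of the description of $R$. The two theorems combine to give the
following.

\begin{Cor}\label{Cor}
Suppose that $R$ has a tiling, and let $Z_0(R)$ be the product of all but the
last $9d^4$ invariant factors of $K(R)$. Then $Z_0(R)$ has no prime factor
greater than $2n$, and the exponent of $p$ in $Z_0(R)$ can be computed exactly
in time polynomial in $d$, $\log n$, and $p$.
\end{Cor}

The example with $83$ tilings shows that Theorem~\ref{Thm:round} must allow
exceptions. We prove no useful bound for the exceptional factors. In
particular, we do not classify the regions for which $Z(R)$ itself is round,
and we do not know whether $e$ can be omitted from
Theorem~\ref{Thm:alg}(2). We treat only lozenges. Theorem~\ref{Thm:round} cannot
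hold verbatim for dominoes, since the Aztec diamond of order $n$ has invariant
factors $2,4,\dots,2^n$ \cite{Ku}.

The proofs have four steps:
\begin{enumerate}
\item Cut the region into dented trapezoids and write the sum over the dents as
one determinant. This is the plan of \cite{HG}, with many cuts in place of one.
\item Rewrite the matrix as a linear system with constant coefficients whose
unknowns are $O(d^2)$ polynomials, each with prescribed zeros at $0$ and $-1$
and prescribed maximum degree.
\item Use Wronskians to show that if this system has many solutions modulo a
large prime power, then the region has no tiling.
\item Sort the exponents by their residues modulo $p$. The system becomes $p$
copies of a system $p$ times smaller, together with a few extra equations.
\end{enumerate}

Smith normal forms of tiling matrices were studied by Kuperberg \cite{Ku}, who
made conjectures about them for hexagons and related regions with round
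enumerations. Cook and Nagel \cite{CN} related the prime divisors of signed
tiling numbers to the weak Lefschetz property, and bounded these primes for
several families with product formulas. For hexagons, the rank modulo $p$ is
governed by the syzygies of $x^a$, $y^b$, and $(x+y)^c$ (see \cite{LZ}), which
were determined by Han \cite{Han}. Monsky and Teixeira \cite{MT,T} found a
similar self-similarity for the syzygies of other triples of binary forms in
characteristic $p$. Step~4 owes its starting point to their work, and the
sorting of exponents is the usual device for proving congruences for
combinatorial sequences \cite{RY}. For a single binomial coefficient, which
counts the tilings of a hexagon with a side of length $1$, an algorithm like
that of Theorem~\ref{Thm:alg} is due to Granville \cite{G}. The fast algorithms
that we know of for general regions, such as those of \cite{BL} and \cite{PST}
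for dominoes, take time at least linear in the perimeter. Step~3 adapts the
Wronskian proof of the $abc$ theorem for polynomials \cite{BM}; Monsky \cite{M}
applied that theorem to syzygies modulo $p$.

\section{From Tilings to Determinants}

By the {\it edge\/} $(x,y)$ we mean the horizontal segment from $(x,y)$ to
$(x+1,y)$. We order edges first by $y$ and then by $x$. The upward triangle
above the edge $(x,y)$ is adjacent to the downward triangles below the edges
$(x,y)$, $(x,y+1)$, and $(x+1,y+1)$. We call a lozenge of the first kind
{\it vertical\/}. We give a lozenge of the second kind the weight $z_y$, where
$z_0,\dots,z_{n-1}$ are indeterminates, and we give the other lozenges weight
$1$. Let $Z(R;z)$ be the sum over all tilings of the product of the weights.

Choose a set of horizontal lattice lines, called {\it cuts\/}, that includes
every horizontal line through a corner. Between two consecutive cuts, $R$ is a
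union of trapezoids, some of which may be triangles or parallelograms. We
number all the trapezoids $1,\dots,m$, from the bottom up and then from left to
right.

\begin{Def}
An edge on a cut is a {\it bottom edge\/} if the triangle above it is in $R$,
and a {\it top edge\/} if the triangle below it is in $R$. It is
{\it inner\/} if it is both. For an inner edge $E$, let $\sigma(E)$ be $1$ or
$-1$ according as an even or an odd number of edges of the boundary of $R$
precede $E$.

We define matrices $B$ and $D$ with rows indexed by the bottom edges and
columns by the top edges. If $E=(x,y)$ and $E'=(x',y')$ lie on the bottom and
the top of the same trapezoid, then $B(E,E')$ is the coefficient of $t^{x'-x}$
in $\prod_{y\le i<y'}(t+z_i)$. If $E$ is inner, then $D(E,E)=\sigma(E)$. All
other entries are $0$. We set $M(z)=B+D$, and we write $M$ for its value when
all $z_i=1$.
\end{Def}

When every horizontal lattice line is a cut, $M$ is a signed adjacency matrix
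of the triangles of $R$. This is the matrix that we call $K(R)$. Adding a cut
adds only inner edges, so $M$ is square for every choice of cuts.

\begin{Lem}\label{Lem:det}
For every choice of cuts, $\det M(z)=Z(R;z)$.
\end{Lem}

\begin{proof}
We use the expansion
\[\det(B+D)=\sum_{I,I'}(-1)^{\Sigma I+\Sigma I'}\det D[I,I']\,
\det B[\bar I,\bar I'],\]
where $I$ and $I'$ are sets of row and column numbers of the same size, and a
bar denotes the complement. The minor of $D$ vanishes unless $I$ and $I'$ both
correspond to the same set $S$ of inner edges, and then it equals
$\prod_{E\in S}\sigma(E)$. If the inner edge $E$ indexes row $i$ and column
$i'$, then $(-1)^{i+i'}=\sigma(E)$, because each preceding inner edge is
counted twice in $i+i'$ and each preceding boundary edge once. Hence
$\det M(z)=\sum_S\det B_S$, where $B_S$ is obtained from $B$ by deleting the
rows and columns of $S$.

Now consider the tilings in which $S$ is the set of edges on cuts that bisect
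vertical lozenges. In each trapezoid the lozenges that are not vertical form
disjoint paths from the remaining bottom edges to the remaining top edges, with
steps from $(x,y)$ to $(x,y+1)$ or $(x+1,y+1)$. Conversely, such paths determine
a tiling. Both $x$ and $x-y$ are monotone along a path, so a path whose ends are
in the trapezoid cannot leave it. By the Lindstr\"om--Gessel--Viennot theorem
\cite{GV}, the total weight of the disjoint path systems in one trapezoid is
the determinant of the matrix of path weights between their ends. These
matrices are the diagonal blocks of $B_S$. So the tilings in question have
total weight $\det B_S$. (If some block is not square, both quantities are
zero.)
\end{proof}

\begin{Lem}\label{Lem:smith}
For every choice of cuts, $M$ and $K(R)$ have the same invariant factors, apart
from $1$'s.
\end{Lem}

\begin{proof}
Take the submatrix of $K(R)$ whose rows and columns are the edges not on the
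chosen cuts. It is triangular with diagonal entries $\pm1$. Passing to its Schur
complement therefore only removes $1$'s from the list of invariant factors.
Strictly between two consecutive cuts at distance $h$ there are no horizontal
boundary edges, so $\sigma$ has a constant value $s$ there. The Schur complement
is thus $M$ with the part of $B$ between these cuts multiplied by $(-s)^{h-1}$.
We can remove these signs, working from the bottom up, by multiplying all the
rows and columns belonging to each cut by a common sign. This does not change
$D$.
\end{proof}

The weights were introduced for the sake of the next lemma.

\begin{Lem}\label{Lem:one}
If $R$ has a tiling, then some coefficient of $Z(R;z)$ is $1$. In particular,
$Z(R;z)$ is nonzero modulo every prime.
\end{Lem}

\begin{proof}
Take the lexicographically greatest monomial in $Z(R;z)$, and suppose that it
is the weight of two different tilings. Regard them as perfect matchings of the
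triangles. Their union contains a simple cycle $\Gamma$. Exchanging the two
tilings along $\Gamma$ preserves the product of their weights, so by maximality
it preserves each weight.

Let $y$ be the greatest height of a lattice point inside $\Gamma$. A lozenge of
weight $z_y$ is bisected by a segment from $(x,y)$ to $(x+1,y+1)$. The cycle
crosses such a segment exactly when $(x,y)$ is inside it. So it crosses at least
one, and it crosses all of them in the same direction. The steps of $\Gamma$
from upward to downward triangles belong to one tiling, and the remaining steps
to the other. Thus along $\Gamma$ one tiling has lozenges of weight $z_y$ and
the other has none. The exchange changes the exponent of $z_y$, which is a
contradiction.
\end{proof}

\section{From Determinants to Polynomials}

From now on the cuts are just the lines through corners. There are at most $d$
of them, with at most $d/2$ trapezoids between consecutive ones, so
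$m\le d^2/2$. Let $P_N$ denote the module of polynomials in $t$ of degree less
than $N$, with basis $1,t,\dots,t^{N-1}$. The ring of coefficients will be clear
from the context.

\begin{Def}
Suppose that for $j=1,\dots,r$ we are given a vector $\bv_j\in\Z^m$ and
nonnegative integers $a_j,b_j,c_j$ with $a_j+b_j\le c_j\le N$. Put
$\ell_j=c_j-a_j-b_j$. The {\it run matrix\/} with these data is the matrix of the
map
\begin{equation}\label{Eq:T}
T\colon\bigoplus_{j=1}^rP_{\ell_j}\to P_N^m,\qquad
(f_1,\dots,f_r)\mapsto\sum_{j=1}^r t^{a_j}(1+t)^{b_j}f_j\,\bv_j .
\end{equation}
For $b\le n$, let $\pi_b=\prod_{n-b\le i<n}(t+z_i)$. If all $b_j\le n$, we write
$T(z)$ for the matrix obtained by replacing $(1+t)^{b_j}$ with $\pi_{b_j}$.
\end{Def}

We shall often rearrange a basis by moving a few long blocks. The sign of such
a rearrangement is easy to compute: each pair of blocks whose order is reversed
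contributes $-1$ if both have odd length, and $1$ otherwise.

\begin{Prop}\label{Prop:run}
For every $N\ge2n$ there is a square run matrix $T$, with $r\le3d^2$ and all
$b_j\le n$, and a sign $\varepsilon$, such that
\[\det T(z)=\varepsilon\,Z(R;z)\]
and such that $T$ and $K(R)$ have the same invariant factors, apart from $1$'s.
The data of $T$ and the sign $\varepsilon$ can be computed in time polynomial in
$d$ and $\log N$.
\end{Prop}

\begin{proof}
To the edge $E=(x,y)$ attach the polynomial $[E]=t^x\pi_{n-y}$, which lies in
$P_N$. Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $\Z^m$.
Suppose that the top of trapezoid $i$ consists of the edges $(x,y)$ with
$x_0\le x<x_1$. The polynomials
\[t^l\quad(0\le l<n-y),\qquad t^x\pi_{n-y}\quad(0\le x<N-n+y)\]
are monic of degrees $0,1,\dots,N-1$. Their products with $\mathbf e_i$, for all
$i$, therefore form a basis of $P_N^m$ that differs from the monomial basis by a
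unitriangular matrix. It contains $[E']\mathbf e_i$ for each top edge $E'$ of
trapezoid $i$. Call its other elements {\it spare\/}.

To each bottom edge $E$ of a trapezoid $i$, associate the vector
\[[E]\,\mathbf e_i\qquad\text{or}\qquad[E]\,(\mathbf e_i+\sigma(E)\mathbf e_{i'}),\]
taking the second when $E$ is inner and lies on the top of trapezoid $i'$. For
$y<y'$ we have $\pi_{n-y}=\pi_{n-y'}\prod_{y\le l<y'}(t+z_l)$. Hence the
coordinates of this vector along the basis elements that are not spare form row
$E$ of $M(z)$. If we list these vectors and then the spare elements, and
rearrange the basis so that the spare elements come last, their coordinates are
the rows of a matrix
\[\begin{pmatrix}M(z)&*\\0&I\end{pmatrix}.\]
The rearrangement moves $4m$ blocks; let $\varepsilon$ be its sign.

It remains to see that the listed vectors are the columns of a matrix $T(z)$.
The spare elements of trapezoid $i$ form three runs, with $(a,b,c)$ equal to
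\[(0,\,0,\,n-y),\qquad(0,\,n-y,\,x_0+n-y),\qquad(x_1,\,n-y,\,N).\]
Divide the bottoms of the trapezoids at the endpoints of the tops. This gives at
most $3m$ intervals, on each of which $i$, and also $i'$ and $\sigma$ if they are
defined, are constant. So each interval gives one run, and $r\le6m\le3d^2$. All
of these data are found by sorting and adding coordinates. The proposition now
follows from Lemmas \ref{Lem:det} and~\ref{Lem:smith}.
\end{proof}

\section{Round Invariant Factors}

In this section we solve Problem~\ref{P1}. Suppose that $R$ has a tiling, fix a
prime $p$, and let $T$ be the matrix of Proposition~\ref{Prop:run} with $N=2n$.
Let
\[V=\Bigl\{(w_1,\dots,w_r)\in\F_p^r:\ \sum_jw_j\bv_j=0\Bigr\}.\]
If $W$ is a subspace of $\F_p^r$, we call $I\subseteq\{1,\dots,r\}$ a
{\it base\/} of $W$ if the coordinate functions indexed by $I$ form a basis of
the dual of $W$. We write $a(I)=\sum_{j\in I}a_j$, and similarly for $b$ and $c$.
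The existence of a tiling enters the proof only through the following
inequality.

\begin{Lem}\label{Lem:ineq}
Every subspace $W$ of $V$ has bases $I_a$, $I_b$, $I_c$ such that
\[c(I_c)\le a(I_a)+b(I_b).\]
\end{Lem}

\begin{proof}
Run through the indices $j$ in order of increasing $c_j$, and put $j$ in $I_c$
if the $j$th coordinate function on $W$ is independent of those already chosen.
Then for every $j$, the $j$th coordinate function on $W$ is a combination of
those with index $i\in I_c$ and $c_i\le c_j$. Define $I_a$ and $I_b$ in the same
way, using the order of decreasing $a_j$ and of decreasing $b_j$.

Let $\F=\F_p(z_0,\dots,z_{n-1})$, and consider vectors of polynomials
$(F_1,\dots,F_r)\in W\otimes\F[t]$. We may choose the $F_i$ with $i\in I_c$
arbitrarily in $P_{c_i}$, and then $F_j\in P_{c_j}$ for all $j$. This gives a
space of dimension $c(I_c)$ over $\F$. Requiring $t^{a_i}\mid F_i$ for
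$i\in I_a$ imposes $a(I_a)$ linear conditions, and it implies that
$t^{a_j}\mid F_j$ for all $j$. Since $\pi_b$ divides $\pi_{b+1}$, another
$b(I_b)$ conditions ensure that $\pi_{b_j}\mid F_j$ for all $j$.

If the inequality failed, some nonzero vector would satisfy all these
conditions. As $t$ is prime to $\pi_{b_j}$, we could write
$F_j=t^{a_j}\pi_{b_j}f_j$ with $f_j\in P_{\ell_j}$. Since $W\subseteq V$, the
vector $(f_1,\dots,f_r)$ would be in the kernel of $T(z)$ over $\F$. This
contradicts Proposition~\ref{Prop:run} and Lemma~\ref{Lem:one}.
\end{proof}

For a polynomial $h$ over the $p$-adic integers $\Z_p$, let $\ord h$ be the
exponent of the greatest power of $p$ dividing all its coefficients. By Gauss's
lemma, $\ord$ is additive on products. We write
$\Wr(h_1,\dots,h_q)=\det\bigl(h_j^{(i-1)}\bigr)_{1\le i,j\le q}$ for the
Wronskian. We need the following bound, whose proof is postponed to the last
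section.

\begin{Lem}\label{Lem:wr}
If $h_1,\dots,h_q\in\Z_p[t]$ have degree less than $N$ and are linearly
independent modulo $p$, then
\[\ord\Wr(h_1,\dots,h_q)\le q^3\lfloor\log_pN\rfloor.\]
\end{Lem}

\begin{Prop}\label{Prop:few}
Let $\kappa=r^3\lfloor\log_pN\rfloor$ and $k=r\kappa+1$. Then at most $r^2$
invariant factors of $T$ are divisible by $p^k$.
\end{Prop}

\begin{proof}
Suppose not. Then the domain of $T$ over $\Z_p$ has a direct summand of rank
greater than $r^2$ on which $T$ vanishes modulo $p^k$. Require the $r$ highest
coefficients of each $f_j$ to vanish (all of them, if $\ell_j\le r$). These are at
most $r^2$ linear conditions, so they have a solution in the summand that is not
divisible by $p$. Put $F_j=t^{a_j}(1+t)^{b_j}f_j$ and $F=(F_1,\dots,F_r)$. Then
\begin{equation}\label{Eq:F}
F\not\equiv0\pmod p,\qquad\deg F_j<c_j-r,\qquad
\sum_jF_j\bv_j\equiv0\pmod{p^k},
\end{equation}
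where the zero polynomial has degree $-\infty$. From $F$ we shall produce a
subspace that violates Lemma~\ref{Lem:ineq}.

The Smith normal form of the $r$ by $N$ matrix of coefficients of $F$ gives
\[F=\sum_{i=1}^\rho p^{s_i}h_i\bw_i,\qquad0=s_1\le\dots\le s_\rho,\quad\rho\le r,\]
where the polynomials $h_i\in P_N$ are independent modulo $p$, and so are the
vectors $\bw_i=(w_{i1},\dots,w_{ir})\in\Z_p^r$. Put $s_{\rho+1}=\infty$, and let
$q$ be the least index with $s_{q+1}>s_q+\kappa$. Then $s_q\le(r-1)\kappa<k$.
Because the $h_i$ are part of a basis of $P_N$, the last congruence in
\eqref{Eq:F} implies that $p^{s_i}\sum_jw_{ij}\bv_j\equiv0\pmod{p^k}$ for each
$i$. Hence the reductions of $\bw_1,\dots,\bw_q$ modulo $p$ span a
$q$-dimensional subspace $W$ of $V$.

Let $I$ be a base of $W$. By the Binet--Cauchy theorem,
\[\Wr(F_j:j\in I)=\sum_{\substack{S\subseteq\{1,\dots,\rho\}\\|S|=q}}
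p^{s(S)}\det(w_{ij})_{i\in S,\,j\in I}\,\Wr(h_i:i\in S).\]
Let $s=s_1+\dots+s_q$ and $\nu=\ord\Wr(h_1,\dots,h_q)$. By Lemma~\ref{Lem:wr},
$\nu\le\kappa$. Every $S$ other than $\{1,\dots,q\}$ has $s(S)>s+\kappa$.
Therefore
\begin{equation}\label{Eq:Om}
p^{-s-\nu}\Wr(F_j:j\in I)\equiv\det(w_{ij})_{i\le q,\,j\in I}\cdot\Omega\pmod p,
\end{equation}
where $\Omega\in\F_p[t]$ is the reduction of $p^{-\nu}\Wr(h_1,\dots,h_q)$. The
polynomial $\Omega$ is nonzero and does not depend on $I$. The determinant in
\eqref{Eq:Om} is a unit, since $I$ is a base.

Each term of $\Wr(F_j:j\in I)$ involves $\binom q2$ differentiations. So this
Wronskian vanishes to order at least $a(I)-\binom q2$ at $0$ and to order at
least $b(I)-\binom q2$ at $-1$. Its degree is at most $c(I)-qr$. By
\eqref{Eq:Om}, the same three statements hold for $\Omega$, and they hold for
every base $I$. Applying them to the three bases of Lemma~\ref{Lem:ineq}, we get
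\[a(I_a)+b(I_b)-q(q-1)\le\deg\Omega\le c(I_c)-qr.\]
Since $1\le q\le r$, this gives $c(I_c)>a(I_a)+b(I_b)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:round}]
Each invariant factor divides the next. So for every prime $p$, the factors
counted in Proposition~\ref{Prop:few} are among the last $r^2\le9d^4$. In any of
the others, the exponent of $p$ is at most
$r^4\lfloor\log_p2n\rfloor\le81d^8\lfloor\log_p2n\rfloor$. The exponent of $p$ in
$\lcm(1,\dots,2n)$ is $\lfloor\log_p2n\rfloor$, and the theorem follows from
Proposition~\ref{Prop:run}.
\end{proof}

\section{Computing Determinants Modulo Prime Powers}

We turn to Problem~\ref{P2}. In this section $T$ is any run matrix, not
necessarily square, for which $N$ is a power of $p$. We work over the ring
$A=\Z/p^k\Z$. By {\it quickly\/} we mean in time polynomial in $m$, $r$,
$\log N$, $p$, and $k$.

\begin{Def}
If $N>1$, the {\it parent\/} of $T$ is the run matrix $T'$ with the same vectors
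$\bv_j$ and with
\[N'=N/p,\qquad a_j'=\lfloor a_j/p\rfloor,\qquad
b_j'=\max\bigl(0,\lfloor b_j/p\rfloor-k+1\bigr),\qquad c_j'=\lceil c_j/p\rceil.\]
\end{Def}

Note that $a_j'+b_j'\le c_j'\le N'$, as required. To pass from $T'$ to $T$ we
need to keep track of the behavior of the unknown polynomials at $0$, $-1$, and
$\infty$.

\begin{Def}
Let $\mu=4k$ and $H(t)=t^\mu(1+t)^\mu$. The {\it end data\/} of $f\in P_\ell$ are
the $2\mu$ coefficients of the remainder of $f$ modulo $H$, together with the
coefficients of $t^{\ell-\mu},\dots,t^{\ell-1}$ in $f$. (A negative power has
coefficient $0$.) The {\it end matrix\/} $J$ of $T$ is the matrix of the map
taking $(f_1,\dots,f_r)$ to the end data of all the $f_j$. It has $\beta=3\mu r$
rows.
\end{Def}

The next lemma replaces the congruence $(1+t)^p\equiv1+t^p\pmod p$. It is the
reason that the running time is polynomial in $k$, and not merely in $p^k$.

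\begin{Lem}\label{Lem:u}
For each $j$ we can quickly compute a monic polynomial $u_j\in A[t]$, of degree
less than $p(k+1)$, such that
\[t^{a_j}(1+t)^{b_j}=t^{pa_j'}(1+t^p)^{b_j'}\,u_j.\]
Moreover, $u_j(t)H(t)$ divides $H(t^p)$ in $A[t]$.
\end{Lem}

\begin{proof}
We drop the index $j$. Put $G=1+t^p$, and write $(1+t)^p=G+p\gamma$ with
$\gamma\in\Z[t]$. In $A[t]$ we have, for $l\ge k-1$,
\begin{equation}\label{Eq:frob}
(1+t)^{pl}=G^{\,l-k+1}\sum_{i=0}^{k-1}\binom li(p\gamma)^iG^{\,k-1-i}.
\end{equation}
Expanding $G^l=\bigl((1+t)^p-p\gamma\bigr)^l$ in the same way shows that
\begin{equation}\label{Eq:frob2}
(1+t)^{p(l-k+1)}\quad\text{divides}\quad G^l.
\end{equation}
Thus $(1+t)^b=G^{b'}w$ for a polynomial $w$ that we can compute quickly: if
$b'>0$ we use \eqref{Eq:frob} with $l=\lfloor b/p\rfloor$, and otherwise
$w=(1+t)^b$. As a quotient of monic polynomials, $w$ is monic, of degree
$b-pb'<pk$. We take $u=t^{a-pa'}w$.

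For the last assertion, first note that $a-pa'+\mu\le p\mu$. It is therefore
enough to show that $w(1+t)^\mu$ divides $G^\mu$. Since $G$ is not a zero
divisor, this is equivalent to showing that $(1+t)^{b+\mu}$ divides
$G^{b'+\mu}$. We have $(p-1)\mu\ge2pk$, so
\[b+\mu<pb'+pk+\mu\le p(b'+\mu-k+1),\]
and \eqref{Eq:frob2} applies.
\end{proof}

Let $J'$ be the end matrix of the parent, and let $\ell_j'=c_j'-a_j'-b_j'$.
Consider the map
\[\widetilde T\colon\bigoplus_jP_{p\ell_j'}\to P_N^m,\qquad
g=(g_1,\dots,g_r)\mapsto\sum_jt^{pa_j'}(1+t^p)^{b_j'}g_j\,\bv_j.\]
It preserves the residues of exponents modulo $p$, and on each residue class it
acts as $T'$. In the monomial bases its matrix is exactly the Kronecker product
$T'\otimes I_p$. Put $\widetilde J=J'\otimes I_p$. Writing
$g_j=\sum_{i<p}t^ig_{ji}(t^p)$, we see that $\widetilde Jg$ consists of the
remainder of each $g_j$ modulo $H(t^p)$ and the $p\mu$ highest coefficients of
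each $g_j$.

We have $p\ell_j'-(\deg u_j+\ell_j)=pc_j'-c_j$, which lies between $0$ and $p-1$.
So every $g_j\in P_{p\ell_j'}$ can be written uniquely as
\begin{equation}\label{Eq:split}
g_j=\rho_j+u_jf_j+\tau_j,
\end{equation}
where $\deg\rho_j<\deg u_j$, $f_j\in P_{\ell_j}$, and $\tau_j$ is a combination of
the $pc_j'-c_j$ highest monomials. Since $u_j$ is monic, this change of
coordinates is unitriangular. Let $\Phi g$ be the list of coefficients of all the
$\rho_j$ and $\tau_j$, and let $\Psi g=Jf$, where $f=(f_1,\dots,f_r)$. By
Lemma~\ref{Lem:u},
\begin{equation}\label{Eq:TT}
\widetilde Tg=Tf+(\text{a linear function of }\Phi g).
\end{equation}

\begin{Lem}\label{Lem:L}
We can quickly compute matrices $L_1$ and $L_2$ such that
$\Phi=L_1\widetilde J$ and $\Psi=L_2\widetilde J$.
\end{Lem}

\begin{proof}
We recover $\Phi g$ and $\Psi g$ from $\widetilde Jg$ by linear operations. The
coefficients of $\tau_j$ are part of $\widetilde Jg$. The remainders modulo
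$H(t^p)$ of the monomials in $\tau_j$ can be found by repeated squaring, so we
know $g_j-\tau_j$ modulo $H(t^p)$. By Lemma~\ref{Lem:u} we then know it modulo
$u_jH$. Dividing this remainder by $u_j$ gives $\rho_j$ and the remainder of $f_j$
modulo $H$. Finally, long division by $u_j$ gives the $\mu$ highest coefficients
of $f_j$ from the $\mu$ coefficients of $g_j$ just below those of $\tau_j$. These
are part of $\widetilde Jg$, because $p-1+\mu\le p\mu$.
\end{proof}

Next we describe how the large matrices are stored. We consider pairs $(X,Y)$ of
matrices over $A$ with the same number of columns. If $U$ and $V$ are invertible,
we say that $(UXV,YV)$ is {\it equivalent\/} to $(X,Y)$ with {\it multiplier\/}
$\det U\det V$. A {\it tail\/} is a block diagonal matrix
\[\Delta=I_{n_0}\oplus pI_{n_1}\oplus\dots\oplus p^{k-1}I_{n_{k-1}}\oplus O,\]
where $O$ is a zero matrix of any shape, possibly with no rows or no columns. We
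store a tail as a list of $k+2$ integers in binary. Two tails can be merged into
one by moving blocks, and we know the sign of this rearrangement.

\begin{Lem}\label{Lem:compress}
Let $(X,Y)$ be a pair, written out in full, in which $Y$ has $\beta$ rows. In
time polynomial in its size we can compute an equivalent pair
$\bigl(X_0\oplus\Delta,\,(Y_0\ \,0)\bigr)$, with its multiplier, such that
$\Delta$ is a tail, the zero block occupies the columns of $\Delta$, and $X_0$
has at most $(k+1)\beta$ rows and at most $(k+1)\beta$ columns.
\end{Lem}

\begin{proof}
Every element of $A$ is a unit times a power of $p$. So Gaussian elimination,
with pivots divisible by the least possible power of $p$, turns any matrix over
$A$ into a tail. In particular, column operations alone will make all but $\beta$
columns of a matrix with $\beta$ rows equal to zero.

First turn $X$ into a tail. For each of its $k+1$ blocks, apply column operations
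within the block so that at most $\beta$ of the corresponding columns of $Y$ are
nonzero. A block $p^iI$ is restored by the inverse row operations, which do not
affect $Y$, and the zero block needs no restoring. Now keep in $X_0$ the columns
in which $Y$ is nonzero, and the rows in which these columns of $X$ have nonzero
entries. What is left is a tail.
\end{proof}

\begin{Def}
A {\it compressed form\/} of $T$ consists of an integer $s\ge0$, a pair
$\bigl(X_0\oplus\Delta,\,(Y_0\ \,0)\bigr)$ as in Lemma~\ref{Lem:compress} that is
equivalent to $\bigl(T\oplus I_s,\,(J\ \,0)\bigr)$, and the multiplier of such an
equivalence.
\end{Def}

\begin{Prop}\label{Prop:compress}
A compressed form of $T$ can be computed quickly.
\end{Prop}

\begin{proof}
If $N=1$, then $T$ has $m$ rows and at most $r$ columns, and we apply
Lemma~\ref{Lem:compress}. Let $N>1$, and suppose that we have a compressed form
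of the parent, consisting of $s'$, the pair
$\bigl(X_0\oplus\Delta,\,(Y_0\ \,0)\bigr)$, and the multiplier $\omega$. Taking
Kronecker products with $I_p$, we find that
\begin{equation}\label{Eq:two}
\bigl(\widetilde T\oplus I_{ps'},\ (\widetilde J\ \,0)\bigr)
\quad\text{and}\quad
\bigl((X_0\otimes I_p)\oplus(\Delta\otimes I_p),\ (Y_0\otimes I_p\ \,0)\bigr)
\end{equation}
are equivalent, with multiplier $\omega^p$. Here $\Delta\otimes I_p$ is the tail
whose block sizes are $p$ times those of $\Delta$.

The operation
\[(X,Y)\mapsto\left(\begin{pmatrix}X\\L_1Y\end{pmatrix},\ L_2Y\right)\]
preserves equivalence and multipliers. We apply it to both pairs in
\eqref{Eq:two}. In the first pair it appends the rows $\Phi$ and replaces
$\widetilde J$ by $\Psi$. Pass to the coordinates \eqref{Eq:split}, and use the new
rows to clear the second term of \eqref{Eq:TT}. After moving blocks we obtain
$\bigl(T\oplus I_s,\,(J\ \,0)\bigr)$, where $s$ is $ps'$ plus the number of rows
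of $\Phi$. The only multiplier incurred is the sign of the block moves.

In the second pair the new rows vanish in the columns of the tail. After moving
them above the tail we obtain
$\bigl(X_1\oplus(\Delta\otimes I_p),\,(Y_1\ \,0)\bigr)$, where
\[X_1=\begin{pmatrix}X_0\otimes I_p\\L_1(Y_0\otimes I_p)\end{pmatrix},\qquad
Y_1=L_2(Y_0\otimes I_p).\]
These two matrices have $O(pk^2r)$ rows and columns, and $Y_1$ has $\beta$ rows.
Apply Lemma~\ref{Lem:compress} to $(X_1,Y_1)$ and merge the resulting tail with
$\Delta\otimes I_p$. This gives a compressed form of $T$.

The recursion has $\log_pN$ steps, and the bound on the size of $X_0$ is the same
at every step. At each step, $s$ and the block sizes of the tail are multiplied
by $p$ and increased by $O(pk^2r)$, so they have polynomially many digits. Hence
the whole computation is quick.
\end{proof}

We can now solve Problem~\ref{P2}.

\begin{proof}[Proof of Theorem~\ref{Thm:alg}]
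Let $N$ be the least power of $p$ with $N\ge2n$, and take $T$ and $\varepsilon$
from Proposition~\ref{Prop:run}. Compute a compressed form of $T$, turn $X_0$ into
a tail by elimination, and merge the two tails. We obtain a square tail $\Delta$
and a unit $\omega\in A$ such that
\[U(T\oplus I_s)V=\Delta,\qquad\det U\det V=\omega,\]
for some invertible matrices $U$ and $V$ over $A$. The block sizes of $\Delta$
give the number of invariant factors divisible by $p^j$ for $1\le j\le k$, and
$Z(R)\equiv\varepsilon\omega^{-1}\det\Delta\pmod{p^k}$. This proves (1).

For (2), run this algorithm with precisions $1,2,4,\dots$ until $\Delta$ has no
zero block. This happens as soon as the precision exceeds $e$, and it determines
$e$ and $\nu$. Now run it with precision $e+k$. Lift $U$ and $V$ to $\Z_p$, and
regard $\Delta$ as a diagonal matrix of powers of $p$. Since its diagonal entries
divide $p^e$, we have $U(T\oplus I_s)V=\Delta(I+p^kQ)$ for some matrix $Q$ over
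$\Z_p$. Taking determinants gives
$Z(R)/p^\nu\equiv\varepsilon\omega^{-1}\pmod{p^k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The first assertion follows from Theorem~\ref{Thm:round}. If $\nu_j$ invariant
factors are divisible by $p^j$, then the exponent of $p$ in $Z_0(R)$ is
$\sum_{j\ge1}\max(0,\nu_j-9d^4)$. By Theorem~\ref{Thm:round}, the terms with
$j>81d^8\lfloor\log_p2n\rfloor$ vanish. Theorem~\ref{Thm:alg}(1) gives the others.
\end{proof}

\begin{note}
By the Chinese remainder theorem, $Z(R)$ can be computed modulo any integer $q$
in time polynomial in $d$, $\log n$, $\log q$, and the greatest prime factor of
$q$. Some dependence on the prime factors is to be expected. The hexagon with
sides $1,h,h,1,h,h$ has $\binom{2h}h$ tilings, and an algorithm that computed these
numbers modulo $q$ in time polynomial in $\log h$ and $\log q$ would factor
integers in polynomial time \cite{S}.
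\end{note}

\section{Proof of the Wronskian Bound}

It remains to prove Lemma~\ref{Lem:wr}. Bounds of a similar logarithmic shape are
known for $p$-adic differential equations, by the work of Dwork and Robba
\cite{DR}. The case that we need has a short direct proof.

\begin{Lem}\label{Lem:two}
Let $h_1,h\in\Z_p[t]$ be linearly independent modulo $p$ and have degree less than
$p^{\lambda+1}$. Then $\ord(h_1h'-h_1'h)\le\lambda$.
\end{Lem}

\begin{proof}
Let $\mathcal O$ be the ring of integers of an unramified extension of
$\mathbb Q_p$, large enough to contain a point $t_0$ at which $h_1(t_0)$ is a unit.
Expand $h/h_1=\sum_i\alpha_i(t-t_0)^i$, with $\alpha_i\in\mathcal O$. If the lemma
failed, the derivative of this series would be divisible by $p^{\lambda+1}$. Then
$p^{\lambda+1}\mid i\alpha_i$, so $p\mid\alpha_i$ for $0<i<p^{\lambda+1}$. Modulo $p$,
the polynomial $h-\alpha_0h_1$ would vanish at $t_0$ to an order greater than its
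degree, and so would be zero. This is impossible, since linear independence is
preserved by extension of the residue field.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:wr}]
First suppose that $p>N$. Modulo $p$, the span of the $h_i$ has a basis of monic
polynomials of distinct degrees $n_1<\dots<n_q<N$. Their Wronskian has leading
coefficient $\prod_{i<j}(n_j-n_i)$, which is not zero in $\F_p$. So
$\ord\Wr(h_1,\dots,h_q)=0$.

For the other primes, we show by induction on $q$, for all $N$, that
\begin{equation}\label{Eq:ind}
p^{\lambda+1}>2^qN\qquad\text{implies}\qquad
\ord\Wr(h_1,\dots,h_q)\le\binom q2\lambda.
\end{equation}
This is clear for $q=1$. For $q>1$, consider the linear map
$\partial h=h_1h'-h_1'h$ on the $\Z_p$-span of $h_2,\dots,h_q$. By
Lemma~\ref{Lem:two}, $\ord\partial h\le\lambda$ whenever $h$ is not divisible by $p$.
Put this map in Smith normal form. After an invertible change of
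$h_2,\dots,h_q$, which multiplies the Wronskian by a unit, we have
$\partial h_i=p^{s_i}g_i$, where $s_i\le\lambda$ and $g_2,\dots,g_q$ are independent
modulo $p$. The $g_i$ have degree less than $2N$.

Multiplying each of $l$ functions by $\varphi$ multiplies their Wronskian by
$\varphi^l$. Since $(h_i/h_1)'=h_1^{-2}\,\partial h_i$, it follows that
\[\Wr(h_1,\dots,h_q)=h_1^q\,\Wr\bigl((h_2/h_1)',\dots,(h_q/h_1)'\bigr)
=h_1^{2-q}\,\Wr(\partial h_2,\dots,\partial h_q).\]
As $\ord h_1=0$, the induction hypothesis applied to $g_2,\dots,g_q$ gives
\[\ord\Wr(h_1,\dots,h_q)\le(q-1)\lambda+\binom{q-1}2\lambda=\binom q2\lambda,\]
which proves \eqref{Eq:ind}.

Finally, for $p\le N$ take $\lambda=q+\lfloor\log_pN\rfloor$. Then
$p^{\lambda+1}>2^qN$ and $\lambda\le(q+1)\lfloor\log_pN\rfloor$. Since
$\binom q2(q+1)\le q^3$, the lemma follows.
\end{proof}

\end{document}
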